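# Sturm global attractors of any dimension: Design of Thom-Smale complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cell complexes occur as Thom-Smale complexes of the global attractors of
$$u_t=u_{xx}+f(x,u,u_x)$$
on $0<x<1$, with Neumann boundary conditions and hyperbolic equilibria. Fiedler and Rocha solved this problem for planar attractors and for 3-balls. We impose no restriction on dimension or shape.

The geometric description only uses the incidence signs of the complex. It requires acyclicity of two directed incidence graphs, bipolarity of half-boundaries and half-stars, and an overlap of cells along certain zigzags. We call such complexes Sturm templates, and prove the cycle
$$\text{Sturm attractor}\Longrightarrow\text{Sturm template}\Longrightarrow\text{meander}\Longrightarrow\text{Sturm attractor}.$$
The resulting attractor has exactly the prescribed complex, including all signed hemispheres.

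As an application, all Sturm complexes are collapsible. Hence the closure of a regular $n$-cell need not be a Sturm complex for $n\ge4$, although it always is for $n\le3$.

## 1 Introduction

We consider the equation
$$u_t=u_{xx}+f(x,u,u_x)\tag{1.1}$$
for $0<x<1$, with $u_x=0$ at $x=0,1$. Throughout, $f\in C^2$ is dissipative and all equilibria are hyperbolic. The *Sturm global attractor* $\mathcal A_f$ then consists of a set $\mathcal E_f$ of $N$ equilibria and of heteroclinic orbits $v\leadsto w$ between them. The Morse index of $v$ is $i(v)$. See [FR3b] for background.

The *zero number* $z(\varphi)$ counts the strict sign changes of $\varphi$. Along the difference of two solutions it does not increase, and it drops at multiple zeros [An88]. We write $z(\varphi)=j_\pm$ if $z(\varphi)=j$ and $\pm\varphi(0)>0$.

The *boundary orders* $h_\iota^f:\{1,\dots,N\}\to\mathcal E_f$ list the equilibria by increasing value at $x=\iota=0,1$. They define the permutation $\sigma_f=(h_0^f)^{-1}\circ h_1^f$ of Fusco and Rocha [FuR91], which determines $\mathcal A_f$ up to orbit equivalence [FR00].

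More generally, let $\sigma=h_0^{-1}\circ h_1$ for two enumerations of a set of odd size $N$. Place the set on a line in the order $h_1$. Join $h_0(j)$ to $h_0(j+1)$ by a half-circle, above the line for odd $j$ and below for even $j$. Then $\sigma$ is a *meander* if no two of these arcs cross. It is a *Sturm permutation* if, in addition, it fixes $1$ and $N$, and the numbers
$$i_1=0,\qquad i_{j+1}=i_j+(-1)^{j+1}\operatorname{sign}\big(\sigma^{-1}(j+1)-\sigma^{-1}(j)\big)\tag{1.2}$$
are nonnegative. The Sturm permutations are exactly the permutations $\sigma_f$, and then $i_j=i(h_0^f(j))$; see [FuR91, FR99].

The unstable manifolds $W^u(v)$ are the cells of a finite regular cell complex $\mathcal C_f$ on $\mathcal A_f$ [FR14, FR15]. This is the *Thom-Smale complex*, or *Sturm complex*. Each cell boundary splits into the *signed hemispheres*
$$\Sigma^j_\pm(v)=\bigcup\{W^u(w):\ v\leadsto w,\ z(w-v)=j_\pm\},\qquad 0\le j<i(v).\tag{1.3}$$

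Fiedler and Rocha characterized the planar Sturm complexes by bipolar orientations [FR08, FR14]. In [FR3a, FR3b] they characterized Sturm 3-balls as *3-cell templates*. In [FR20] they showed, for all dimensions, that the signed hemispheres of a Sturm complex determine $\sigma_f$; see also [RF21]. Which signed complexes are Sturm is posed as a main open question in [FR20, section 1]. The later account in [FR23, section 2] still lists no characterization beyond planar attractors and 3-balls. We answer the question in full.

Let $\mathcal C$ be a nonempty finite regular cell complex. We identify cells with their labels and write $i(v)$ for the dimension of $v$. If $w$ lies in the boundary of $v$ and $i(w)=i(v)-1$, then $w$ is a *facet* of $v$ and $v$ is a *cofacet* of $w$. The pair is an *incidence* of *level* $i(w)$. If $c$ is a facet of a facet $b$ of $a$, exactly one further cell $b'$ lies between $a$ and $c$. We call $b'$ the *fourth corner* of the *diamond* $(a,b,c)$.

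An *orientation* gives each incidence a sign $[v:w]=\pm1$, such that the two end points of each edge have opposite signs and
$$[a:b][b:c]=-[a:b'][b':c]\tag{1.4}$$
in each diamond. These are the usual incidence numbers of oriented cells. We orient Sturm complexes by
$$[v:w]=\operatorname{sign}\big(w(0)-v(0)\big);\tag{1.5}$$
section 4 shows that this is an orientation. The *half-boundaries* and *half-stars* of an oriented complex are
$$\partial^\pm v=\{w:[v:w]=\pm1\},\qquad \delta^\pm w=\{v:[v:w]=\pm1\}.$$

Draw an arrow $v\to w$ if $w\in\partial^+v$, and $w\to v$ if $w\in\partial^-v$. This defines a directed graph $\mathcal H_0$ on the set of cells. Reversing all arrows of odd level gives a second graph $\mathcal H_1$. The symbol $\to$ always refers to $\mathcal H_0$. The arrows of level $0$ direct the 1-skeleton.

Half-boundaries and half-stars are directed graphs, too. In $\partial^\pm a$, a *step* leads from $b$ to $b'$ if $b\to c\to b'$ for a common facet $c$. In $\delta^\pm b$, a step leads from $a$ to $a'$ if $a\to P\to a'$ for a common cofacet $P$. A finite acyclic directed graph is *bipolar* if it has exactly one source and one sink. We call these its *first* and *last* element.

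**Definition 1.1.** *An oriented complex $\mathcal C$ is* bipolar *if the following two conditions hold.*

*(i) Neither $\mathcal H_0$ nor $\mathcal H_1$ contains a directed cycle.*

*(ii) The 1-skeleton, both half-boundaries of each cell of positive dimension, and all nonempty half-stars are bipolar.*

The first and last vertex of the 1-skeleton are the *poles* $\mathbf N$ and $\mathbf S$. In a bipolar complex, we call an incidence $b\in\partial^\epsilon a$

- *early*, if $b$ is first in $\partial^\epsilon a$ and $a$ is last in $\delta^\epsilon b$;
- *late*, if $b$ is last in $\partial^\epsilon a$ and $a$ is first in $\delta^\epsilon b$.

It may be both. At a fixed level $l$, each cell has at most one incoming and one outgoing late arrow. These arrows therefore partition the cells of dimensions $l$ and $l+1$ into directed paths, which may be single cells. We call these paths the *$+$zigzags* of level $l$. Early arrows define the *$-$zigzags* in the same way. Zigzags of level $-1$ are single vertices.

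**Definition 1.2.** *A bipolar complex is a* Sturm template *if it also satisfies the following overlap condition.*

*(iii) Let $b\in\partial^\epsilon a$ be early or late, of level $k$. Then $b\in\partial^\epsilon a'$ for every $(k+1)$-cell $a'$ on the $\epsilon$-zigzag of level $k+1$ through $a$. Moreover $b'\in\partial^\epsilon a$ for every $k$-cell $b'$ on the $\epsilon$-zigzag of level $k-1$ through $b$.*

These conditions involve neither permutations nor zero numbers. Our main result is the following.

**Theorem 1.3.** *An oriented finite regular cell complex $\mathcal C$, of any dimension, is isomorphic to an oriented Sturm complex if, and only if, it is a Sturm template.*

*In that case each $\mathcal H_\iota$ has a unique directed Hamiltonian path $h_\iota$, and $\sigma=h_0^{-1}\circ h_1$ is a Sturm permutation. A homeomorphism $\Phi:\mathcal C\to\mathcal C_f=\mathcal A_f$ which preserves cells and incidence signs exists precisely for those $f$ with $\sigma_f=\sigma$.*

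The main theorem of [FR3b] concerns the special case where $\mathcal C$ is the closure of one 3-cell. Section 6 compares the conditions.

A *signed hemisphere complex* is a finite regular cell complex in which the boundary of each cell $v$ is partitioned into unions of cells $S^j_\pm(v)$, $0\le j<i(v)$. Each $S^j_\pm(v)$ is required to be the interior of a closed $j$-ball, whose boundary is the union of the lower hemispheres. Let $\langle S^j_\pm(v)\rangle$ denote the sum of its $j$-cells.

**Corollary 1.4.** *A signed hemisphere complex is a Sturm complex, with $S^j_\pm=\Sigma^j_\pm$, if and only if the signs of its top-dimensional hemispheres define a Sturm template whose cellular boundary operator satisfies*
$$\partial\langle S^j_\pm(v)\rangle=\langle S^{j-1}_+(v)\rangle-\langle S^{j-1}_-(v)\rangle,\qquad 1\le j<i(v).\tag{1.6}$$

If signs are ignored, every regular complex which is the closure of a single 3-cell is Sturm [FR14]. Dimension three is the limit for this phenomenon.

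**Corollary 1.5.** *Every Sturm complex is collapsible. For each $n\ge4$ there is a regular cell complex which is the closure of a single $n$-cell and is not a Sturm complex, under any orientation.*

Several ingredients have precursors. Bipolarity and overlap generalize the conditions of [FR08, FR3a, FR3b]. For complexes already known to be Sturm, first and last facets correspond to the descendants of [FR20], and uniqueness of $\sigma$ is due to that paper. Acyclicity of $\mathcal H_0$ and formula (1.6) are familiar from higher category theory, as strong loop-freeness and the atoms of Steiner [St04]. There $\mathcal H_0$ is called the oriented Hasse diagram; see [HK24]. We use no results from that theory.

Section 2 constructs the paths $h_\iota$. Section 3 shows that overlap is equivalent to the meander property. In section 4 we prove that Sturm complexes are templates. Section 5 closes the cycle and proves theorem 1.3 and corollary 1.4. Section 6 contains examples and the proof of corollary 1.5. A supplement to Wolfrum's lemma is deferred to the appendix.

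## 2 Hamiltonian paths in bipolar complexes

This section is purely combinatorial. We first locate the fourth corner of a diamond by order relations. We then construct the paths $h_\iota$ and show how incidences propagate.

Assume condition (i) and fix a level $k$. The letters $P,a,b,c,d$ will denote cells of dimensions $k+2,k+1,k,k-1,k-2$. Let $<$ be the partial order generated by $\mathcal H_0$. Let $\prec$ be the order generated by $\mathcal H_1$ if $k$ is even, and its reverse if $k$ is odd. Thus:

> Every arrow increases $<$. Arrows of level $\equiv k \pmod 2$ increase $\prec$, and all other arrows decrease $\prec$.

In particular, steps in $\partial^\pm a$ and $\delta^\pm b$ decrease $\prec$. Steps in $\partial^\pm P$ and $\delta^\pm c$ increase $\prec$.

We may reverse all signs at even levels, at odd levels, or at both. This preserves (1.4) and conditions (i)–(iii). Reversing all signs reverses both orders. Reversing only the levels $\not\equiv k$ interchanges $<$ with $\prec$, and early with late at level $k$. We call this operation the *mirror*. For Sturm complexes, these symmetries are induced by $u\mapsto-u$ and $x\mapsto1-x$.

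**Lemma 2.1.** *Let $b\in\partial^+a$. In each row below, the fourth corner $b'$ of $(a,b,c)$, or $a'$ of $(P,a,b)$, satisfies exactly one of the two alternatives.*

| | given | inner alternative | outer alternative |
|---|---|---|---|
| D1 | $c\in\partial^-b$ | $a\to b'\to c$, so $a<c$ | $c\to b'\to a$, so $c<a$ |
| D2 | $c\in\partial^+b$ | $a\to b'\leftarrow c$, so $a\prec c$ | $a\leftarrow b'\to c$, so $c\prec a$ |
| D3 | $P\in\delta^-a$ | $P\to a'\to b$, so $P<b$ | $b\to a'\to P$, so $b<P$ |
| D4 | $P\in\delta^+a$ | $P\leftarrow a'\to b$, so $P\prec b$ | $P\to a'\leftarrow b$, so $b\prec P$ |

*The inner alternatives D1, D2 are exactly the steps into and out of $b$ in $\partial^+a$. The inner alternatives D3, D4 are exactly the steps out of and into $a$ in $\delta^+b$.*

**Proof.** Each row lists the two sign patterns allowed by (1.4). ∎

**Proposition 2.2.** *In a bipolar complex, each $\mathcal H_\iota$ has a unique directed Hamiltonian path $h_\iota$. It runs from $\mathbf N$ to $\mathbf S$. The path $h_0$ consists of the early incidences of sign $+$ and the late incidences of sign $-$. The path $h_1$ consists of the late incidences of sign $+$ and the early incidences of sign $-$. For $\sigma=h_0^{-1}\circ h_1$, the numbers $i_j$ in (1.2) are the dimensions of the cells $h_0(j)$.*

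**Proof.** Call an arrow *selected* if it is early of sign $+$ or late of sign $-$. We claim that each cell other than $\mathbf S$ has exactly one outgoing selected arrow. For a vertex $v\ne\mathbf S$, this is the arrow to the first edge in $\delta^-v$.

For a cell $a$ of positive dimension, let $b$ be first in $\partial^+a$. If $\delta^-a$ is empty, then $a$ is last in $\delta^+b$ and the claim holds. Otherwise let $P$ be first in $\delta^-a$. The only candidates are $a\to b$ and $a\to P$. We apply D3.

Suppose $(P,a,b)$ is inner. Then $a$ is not last in $\delta^+b$. Every $b'\in\partial^+a$ satisfies $P<b\le b'$, so $(P,a,b')$ is inner as well. Hence no step leaves $a$ in $\partial^-P$. Only $a\to P$ is selected.

Suppose $(P,a,b)$ is outer. Then $a$ is not last in $\partial^-P$. Every $P'\in\delta^-a$ satisfies $b<P\le P'$, so $(P',a,b)$ is outer as well. Hence no step leaves $a$ in $\delta^+b$. Only $a\to b$ is selected.

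This proves the claim. Reversing all signs, each cell other than $\mathbf N$ has exactly one incoming selected arrow. By acyclicity the selected arrows form one path through all cells. An acyclic graph has at most one Hamiltonian path. Reversal of the odd levels gives the assertions on $h_1$.

Dimensions change by $\pm1$ along either path, so $N$ is odd and $i(h_0(j))\equiv j+1\pmod 2$. Let the arrow from $h_0(j)$ to $h_0(j+1)$ have level $k$. Then the sign in (1.2) is $(-1)^k$. We have $k\equiv j+1$ if the dimension rises, and $k\equiv j$ if it falls. This proves (1.2). ∎

In particular, $<$ and $\prec$ are total orders in a bipolar complex.

**Lemma 2.3.** *Let $b\in\partial^+a$ in a bipolar complex.*

*(a) If $c\in\partial^+b$, if $b_1$ is first in $\delta^-c$, and if $a\prec b_1$, then $b_1\in\partial^+a$.*

*(b) If $P\in\delta^+a$, if $a_1$ is last in $\partial^-P$, and if $a_1\prec b$, then $b\in\partial^+a_1$.*

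*(c) If $P\in\delta^-a$, if $a_1$ is last in $\partial^+P$, and if $a_1<b$, then $b\in\partial^+a_1$.*

**Proof.** (a) Since $a\prec b_1\prec c$, row D2 provides $b'\in\partial^+a\cap\delta^-c$. Suppose $b'\ne b_1$. Then a step enters $b'$ in $\delta^-c$, through some $a'\in\delta^+b'$ with $c<a'$. Let $a_*$ be last in $\delta^+b'$. Then $c<a'\le a_*$, so D1 gives $c\to b_*\to a_*$ for some $b_*$. We obtain the contradiction
$$b_1\preceq b_*\prec a_*\preceq a.$$

(b) Since $P\prec a_1\prec b$, row D4 provides $a'\in\partial^-P\cap\delta^+b$. Suppose $a'\ne a_1$. Then a step leaves $a'$ in $\partial^-P$, through some $b'\in\partial^+a'$ with $b'<P$. Let $b_*$ be first in $\partial^+a'$. Then $b_*\le b'<P$, so D3 gives $b_*\to a_*\to P$ for some $a_*$. We obtain the contradiction
$$b\preceq b_*\prec a_*\preceq a_1.$$

Claim (c) is the mirror image of (b). ∎

## 3 Zigzags and meanders

Let $\mathcal C$ be bipolar. By proposition 2.2, $\sigma=h_0^{-1}\circ h_1$ is Sturm as soon as it is a meander. We first express the meander property by the way zigzags close up. Proposition 3.2 then identifies it with overlap.

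Call the incidences along $h_\iota$ its *links*. Let $M_\iota^\alpha$ consist of the links by which $h_\iota$ leaves a cell of dimension $\equiv\alpha\pmod 2$. This is a matching with $n=(N-1)/2$ links. The upper and lower arcs of $\sigma$ are $M_0^0$ and $M_0^1$. Consider the four graphs
$$\Gamma(k,+)=M_0^{k+1}\cup M_1^1,\qquad \Gamma(k,-)=M_0^{k}\cup M_1^0,\qquad k \bmod 2,$$
where a link common to both matchings is kept twice. Their components are paths and cycles.

By proposition 2.2, $\Gamma(k,\epsilon)$ consists of all $\epsilon$-zigzags of levels $\not\equiv k$, joined by the early and late incidences of sign $\epsilon$ at levels $\equiv k$. We call these joining links *turns*. Reversal of all signs interchanges $\Gamma(k,+)$ and $\Gamma(k,-)$, so we only describe $\Gamma(k,+)$. Its early turns belong to $h_0$, and its late turns to $h_1$.

Each cell other than a pole carries one link of either path in $\Gamma(k,+)$. Except at poles, a zigzag of level $l$ therefore

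- starts at an $l$-cell with a late turn to a facet, or at an $(l+1)$-cell with an early turn to a cofacet;
- ends at an $l$-cell with an early turn to a facet, or at an $(l+1)$-cell with a late turn to a cofacet.

Suppose a component contains turns, and let $k$ be their maximal level. Each zigzag of level $k+1$ in that component then has the form
$$Z:\quad a_0\to P_1\to a_1\to\dots\to P_m\to a_m,\qquad m\ge0,\tag{3.1}$$
with a late turn at $a_0$ and an early turn $a_m\to b_0$. We call the component a *box* if the zigzag which starts at $b_0$ has the form
$$Y:\quad b_0\to c_1\to b_1\to\dots\to c_s\to b_s,\qquad s\ge0,\tag{3.2}$$
and the late turn at $a_0$ is $a_0\to b_s$.

**Lemma 3.1.** *The permutation $\sigma$ is a meander if and only if every turn of the four graphs lies on a box.*

**Proof.** We use the standard genus count. Fix $\alpha$ and mark the cells on the boundary of a disc, in the order $h_1$. Attach $n$ untwisted bands along $M_0^\alpha$. The resulting surface has Euler characteristic $1-n$. Its genus $g$ vanishes exactly if no two arcs of $M_0^\alpha$ cross.

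One boundary component contains the boundary interval from $\mathbf S$ back to $\mathbf N$. The two ends of each band have positions of opposite parity. The other boundary components are therefore precisely the cycles of $M_0^\alpha\cup M_1^0$ and of $M_0^\alpha\cup M_1^1$. These two graphs thus have $n-2g$ cycles in total.

Each of the $n$ links of $M_0^\alpha$ is a turn in exactly one of the two graphs. Every cycle contains a turn. By (3.1), every component with a turn contains a turn of $h_0$. Hence $g=0$ if and only if each component with a turn is a cycle with exactly one turn of $h_0$.

Boxes are such cycles. Conversely, consider such a cycle, and $Z$ as in (3.1). The zigzag from $b_0$ cannot end with a second early turn. So it ends with a late turn to a zigzag of level $k+1$. That zigzag has an early turn as well, and hence equals $Z$. The cycle is a box. ∎

**Proposition 3.2.** *A bipolar complex satisfies the overlap condition (iii) if and only if $\sigma$ is a meander.*

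**Proof.** By symmetry we only consider the sign $+$.

Let $\sigma$ be a meander. Each early or late incidence is then a turn of a box (3.1), (3.2). For all $j,l$ we have
$$a_j\preceq a_0\prec b_s\preceq b_l.$$
Start from $b_0\in\partial^+a_m$. Lemma 2.3(b), applied backwards along $Z$, gives $b_0\in\partial^+a_j$ for all $j$. Lemma 2.3(a), applied along $Y$, gives $b_l\in\partial^+a_j$ for all $j,l$. This proves (iii) for both turns.

Conversely, assume (iii) and consider a component with turns of maximal level $k$. Among its zigzags (3.1), choose $Z$ with $a_0$ maximal under $\prec$. Let $Y$ be the zigzag which starts at $b_0$. By (iii), all $k$-cells of $Y$ lie in $\partial^+a_m$. We show in two steps that the component is a box. Lemma 3.1 then completes the proof.

*Step 1: $Y$ ends at a $k$-cell.* Suppose instead that $Y$ ends with an arrow $b\to c$. This is a link of $h_1$, so $c$ immediately precedes $b$ under $\prec$. Since $a_m\prec b$, we get
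$$a_m\prec c.\tag{3.3}$$
By D2, $\delta^-c$ is nonempty. Thus $c\ne\mathbf S$, and $c$ has an early turn $c\to d$. Condition (iii) for this turn gives $d\in\partial^+c_1$, where $c_1$ follows $b_0$ on $Y$. We now complete three diamonds.

- The cell $c_1$ is last in $\partial^+b_0$. So the fourth corner $c'$ of $(b_0,c_1,d)$ lies in $\partial^-b_0\cap\delta^+d$.
- The cell $b_0$ is first in $\partial^+a_m$. So the fourth corner $b'$ of $(a_m,b_0,c')$ satisfies $c'\to b'\to a_m$.
- The fourth corner $c''$ of $(b',c',d)$ satisfies either $d\to c''\to b'$ or $b'\to c''\to d$. The first option contradicts $a_m<d$.

Hence $c''\in\delta^+d$. But $c$ is last in $\delta^+d$, and steps in that half-star have level $k-1$. Therefore $c\preceq c''\prec b'\prec a_m$, contrary to (3.3).

So $Y$ has the form (3.2). Since $b_s\ne\mathbf N$, it ends with a late turn $\tilde a\to b_s$.

*Step 2: $\tilde a=a_0$.* We show $b_l\in\partial^+a_0$ by induction on $l$. For $l=0$ this is (iii). Assume $b_{l-1}\in\partial^+a_0$. As in (3.3) we get $a_0\prec c_l$, so D2 provides $b'\in\partial^+a_0\cap\delta^-c_l$. Now
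$$a_j\le a_m<b_0<c_l<b'\quad\text{for all }j.$$
Lemma 2.3(c), applied along $Z$, therefore gives $b'\in\partial^+a_m$. Both $b'$ and $b_l$ are then the fourth corner of $(a_m,b_{l-1},c_l)$. Hence $b_l=b'\in\partial^+a_0$.

In particular $a_0\prec b_s$. Since $\tilde a$ immediately precedes $b_s$ under $\prec$, we have $a_0\preceq\tilde a$. But $\tilde a$ starts a zigzag of level $k+1$ in the same component. Our choice of $Z$ implies $\tilde a=a_0$. ∎

## 4 Signed hemispheres

We now return to the PDE and prove that $\mathcal C_f$ is a Sturm template. In this section $<$ denotes the order of equilibria at $x=0$. Besides the characterization of Sturm permutations, we use the following four known facts.

**(S1)** A cell $w$ lies in the boundary of $v$ exactly if $v\leadsto w$, and then $i(w)\le z(w-v)<i(v)$. Each $\Sigma^j_\pm(v)$ is the interior of a closed $j$-ball. Its boundary is the sphere $\Sigma^{j-1}(v)$ formed by all lower hemispheres. Distinct equilibria $w,w'$ in this closed ball satisfy $z(w-w')\le j-1$. See [FR14, FR15] and [FR3b, proposition 2.2].

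**(S2)** If $v\leadsto w$ and $y$ is a third equilibrium, then $z(y-v)\ge z(y-w)$. The inequality is strict if $y$ lies between $v$ and $w$ at $x=0$. This is zero number dropping along the heteroclinic orbit [An88].

**(S3)** Call $v,w$ *adjacent* if no equilibrium $y$ between them at $x=0$ satisfies $z(y-v)=z(w-y)=z(w-v)$. Then $v\leadsto w$ if and only if $v,w$ are adjacent and $i(v)>i(w)$. See [Wo02] and [FR3b, lemma 5.2 and appendix].

**(S4)** If $v,v'$ are consecutive under $h_0^f$, then $z(v-v')=\min\{i(v),i(v')\}$. For any third equilibrium $y$, the numbers $z(v-y)$ and $z(v'-y)$ differ by at most one. They agree unless $y$ lies between $v$ and $v'$ at $x=1$. This follows from the recursion for zero numbers; see [FR96] and [FR23, section 2].

**Lemma 4.1.** *Let $b$ be a $j$-cell of $\Sigma^j_\epsilon(v)$, and let $c$ be a facet of $b$.*

*(a) If $c\in\Sigma^{j-1}_\eta(v)$, then $[b:c]=\eta$.*

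*(b) If $b'\ne b$ is another $j$-cell of $\Sigma^j_\epsilon(v)$ with facet $c$, then $[b':c]=-[b:c]$.*

*In particular, (1.5) is an orientation, and the hemispheres $\Sigma^j_\pm(v)$ satisfy (1.6).*

**Proof.** (a) We have $v\leadsto b$ and $z(c-v)=j-1=z(c-b)$. By (S2), $c$ does not lie between $v$ and $b$ at $x=0$.

(b) Otherwise we may assume that $b'$ lies between $b$ and $c$ at $x=0$. Then (S2) gives $z(b'-b)>z(b'-c)=j-1$, contrary to (S1).

In a regular cell decomposition of a $j$-ball, each boundary $(j-1)$-cell has one cofacet and each interior one has two. Thus (a) and (b) imply (1.6). For $j=i(v)-1$ they imply (1.4). The end points of an edge $v$ are $\Sigma^0_\pm(v)$, and have opposite signs. ∎

**Proposition 4.2.** *The oriented complex $\mathcal C_f$ is a Sturm template. Its Hamiltonian paths are the boundary orders $h_\iota^f$.*

**Proof.** An incidence $w\in\partial^\pm v$ of level $k$ has $z(w-v)=k_\pm$. So arrows of $\mathcal H_\iota$ increase the value at $x=\iota$. This proves (i), and allows us to use lemma 2.1 with the boundary orders.

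We turn to (ii). Every vertex other than $h_0^f(N)$ is followed, under $h_0^f$, by an equilibrium of index one. By (S3) this is an outgoing edge. So the 1-skeleton has a unique sink and, by symmetry, a unique source. Half-boundaries are nonempty by (S1). By the symmetries of section 2, it remains to show that nonempty $\delta^+b$ have a unique sink and that all $\partial^+a$ have a unique source.

*Half-stars.* Let $a<a'$ both lie in $\delta^+b$, with $k=i(b)$. We show that a step leaves $a$. Since $a<a'<b$, fact (S2) gives $z(a'-a)\ge k+1$. Let $y\le a'$ be the first equilibrium after $a$ with $z(y-a)\ge k+1$. By (S4), $z(y-a)=k+1$. By the choice of $y$, the equilibria $a,y$ are adjacent.

Lemma 7.1 in the appendix shows $i(y)\ne i(a)$. So (S3) and (S1) give $y\leadsto a$ and $a\in\Sigma^{k+1}_-(y)$. If $i(y)=k+2$, put $P=y$. Otherwise let $P$ be the cofacet of $a$ in $\Sigma^{k+2}_-(y)$. In either case $P\in\delta^-a$, by lemma 4.1(a) in the second case. Moreover $P\le y\le a'<b$. Row D3 provides the required step.

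*Half-boundaries.* Let $b'<b$ both lie in $\partial^+a$, with $k=i(b)\ge1$. We show that a step enters $b$. By (S1), $z(b'-b)\le k-1$. Let $y\ge b'$ be the last equilibrium before $b$ with $z(y-b)\le k-1$. As before, $z(y-b)=k-1$, the two equilibria are adjacent, and their indices differ.

Hence $b\leadsto y$ and $y\in\Sigma^{k-1}_-(b)$. Choose $c\in\partial^-b$ with $y$ in its closure. Since $a<y<b$, fact (S2) gives $z(y-a)\ge k$. So $y$, and therefore $c$, is not contained in $\Sigma^{k-1}(a)$. Thus $c$ is interior to $\Sigma^k_+(a)$, and the diamond $(a,b,c)$ is inner in D1. This is the required step.

We have shown that $\mathcal C_f$ is bipolar. Its Hamiltonian paths increase the boundary values, so they equal $h_\iota^f$. Since $\sigma_f$ is a meander, proposition 3.2 gives (iii). ∎

## 5 Sturm attractors from templates

Let $\mathcal C$ be a Sturm template. By propositions 2.2 and 3.2, $\sigma=h_0^{-1}\circ h_1$ is a Sturm permutation. Choose any $f$ with $\sigma_f=\sigma$. Identify the cells of $\mathcal C$ with the equilibria by $h_0^f\circ h_0^{-1}=h_1^f\circ h_1^{-1}$. By (1.2), dimensions become Morse indices.

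We now have two templates on the same cells, with the same Hamiltonian paths and hence the same orders $<$ and $\prec$. It remains to compare their incidences. A subscript $f$ refers to $\mathcal C_f$.

**Proposition 5.1.** *For all cells $v$ we have $\partial^\pm v=\partial_f^\pm v$.*

**Proof.** We first show that every arrow of $\mathcal C$ is an arrow of $\mathcal C_f$, by induction on the distance of its ends along $h_0$. Distance one is clear, because the paths agree. By symmetry, consider $b\in\partial^+a$ of level $k$, at distance greater than one. There are three cases.

*Case 1: the $h_0$-predecessor of $b$ is a facet $c$.* Then $b$ is first in $\delta_f^-c$, by proposition 2.2. Since $a<c$, row D1 in $\mathcal C$ gives $a\to b'\to c$. By induction these two arrows belong to $\mathcal C_f$. As $a\prec b$, lemma 2.3(a) in $\mathcal C_f$ yields $b\in\partial_f^+a$.

*Case 2: the $h_0$-successor of $a$ is a cofacet $P$.* Then $a$ is last in $\partial_f^-P$. Since $P<b$, row D3 in $\mathcal C$ gives $P\to a'\to b$. By induction these two arrows belong to $\mathcal C_f$. Lemma 2.3(b) in $\mathcal C_f$ yields $b\in\partial_f^+a$.

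*Case 3: neither of the above.* Then the successor of $a$ is the first cell of $\partial^+a$, and differs from $b$. The predecessor of $b$ is the last cell of $\delta^+b$, and differs from $a$. So $\mathcal C$ contains two paths
$$a\to b'\to c\to b,\qquad a\to P\to a'\to b.$$
By induction all six arrows belong to $\mathcal C_f$. We continue in $\mathcal C_f$. Note that the zero number of a difference has the parity of $k$ exactly if $<$ and $\prec$ agree on the two equilibria.

Since $a\prec b\prec c$, row D2 for $(a,b',c)$ provides $b^*\in\partial_f^+a\cap\delta_f^-c$. Both $b$ and $b^*$ are $k$-cells in the boundary of $P$. By (S1), their zero numbers relative to $P$ are $k$ or $k+1$. We also have $P\prec a\prec b$ and $P\prec a\prec b^*$. Together with $P<b$, this shows $b\in\Sigma^k_+(P)$.

Next, $a\leadsto c$, $a<c$ and $a\prec c$ imply $z(c-a)=k$. By (S2) for $P\leadsto a$, we get $z(c-P)\ge k$. But $c$ is a facet of $b$, so it lies in the closure of $\Sigma^k_+(P)$. Hence $c\in\Sigma^k_+(P)$. Therefore $P<c<b^*$, and $b^*\in\Sigma^k_+(P)$ as well.

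The cells $b$ and $b^*$ lie in the same hemisphere and have the facet $c$ with the same sign. Lemma 4.1(b) implies $b=b^*\in\partial_f^+a$. This completes the induction.

We prove equality by induction on the dimension. It is trivial for vertices and edges. Suppose it holds up to dimension $k\ge1$, and let $b\in\partial^\epsilon a$ have dimension $k$. Any facet $c$ of $b$ in $\mathcal C_f$ is also a facet in $\mathcal C$. The fourth corner of $(a,b,c)$ in $\mathcal C$ is then the fourth corner in $\mathcal C_f$, by the inclusion just proved. So the nonempty subset $\partial^\epsilon a$ of $\partial_f^\epsilon a$ is closed under steps in either direction. Bipolar graphs are connected, and equality follows. ∎

**Proof of theorem 1.3.** Sturm complexes are templates by proposition 4.2. If $\mathcal C$ is isomorphic to $\mathcal C_f$, uniqueness of the Hamiltonian paths also gives $\sigma_f=\sigma$.

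Conversely, let $\mathcal C$ be a template and $\sigma_f=\sigma$. By proposition 5.1, $\mathcal C$ and $\mathcal C_f$ have the same face poset and the same incidence signs. Both complexes are regular. We therefore obtain $\Phi$ by radial extension over the closed cells, in order of increasing dimension. ∎

**Proof of corollary 1.4.** Necessity follows from lemma 4.1 and proposition 4.2. For sufficiency, take $\Phi$ from theorem 1.3. It preserves the facets in the two top hemispheres of each cell. Both complexes satisfy (1.6). By descending induction on $j$, it therefore maps the $j$-cells of $S^j_\pm(v)$ to those of $\Sigma^j_\pm(\Phi(v))$. These cells determine the closed hemispheres, and hence the open ones. ∎

## 6 Examples and collapsibility

We first relate our conditions to the known cases. An example then explains the role of half-stars. We conclude with the proof of corollary 1.5.

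**Proposition 6.1.** *In any bipolar complex, condition (iii) holds at level $0$ and at level $\dim\mathcal C-1$.*

**Proof.** By symmetry, consider an early incidence of sign $+$.

At level $0$ only the first half of (iii) has content. Let $a\to P\to a'$ be late, and let $b$ be the head of the edge $a'$. Since $a'$ is last in $\partial^+P$, the other edge of $P$ at $b$ lies in $\partial^-P$ and has head $b$. No step leaves that edge in $\partial^-P$, so it equals $a$. Thus all edges of a $+$zigzag of level $1$ have the same head.

At the top level $k$ only the second half has content. Let $a\to b_0$ be early, and let $b_{l-1}\to c_l\to b_l$ be part of the zigzag from $b_0$. Assume $b_{l-1}\in\partial^+a$. As in (3.3), $a\prec c_l$, so D2 provides $b'\in\partial^+a\cap\delta^-c_l$. If $b'\ne b_l$, a step enters $b'$ in $\delta^-c_l$ through some $a'\in\delta^+b'$ with $a<c_l<a'$. But $\delta^+b'$ has no steps, for dimension reasons, and is a single cell by (ii). Hence $b_l=b'\in\partial^+a$. ∎

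Up to dimension two, the Sturm complexes are therefore just the bipolar complexes. For arbitrary three-dimensional complexes, overlap only has to be checked at level one.

For a 3-ball with central cell $\mathcal O$, the sets $\partial^-\mathcal O$ and $\partial^+\mathcal O$ consist of the faces in the hemispheres $\mathbf W$ and $\mathbf E$ of [FR3b, definition 1.1]. The faces $\mathbf{NE}$ and $\mathbf{SW}$ of that definition are their last elements. Thus $\mathbf{NE}\to\mathcal O\to\mathbf{SW}$ is a $+$zigzag. Condition (iii) requires the first edge of $\partial^+\mathbf{SW}$ to belong to $\mathbf{NE}$ as well. This is the overlap on the meridian $\mathbf{WE}$. The $-$zigzag $\mathbf{NW}\to\mathcal O\to\mathbf{SE}$ gives the overlap on the other meridian.

The condition on half-stars cannot be replaced by the requirement that the two Hamiltonian paths exist and define a Sturm permutation. Take vertices $\mathbf N,p,q,\mathbf S$ and edges
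$$e_0:\mathbf N\to\mathbf S,\qquad e_1:\mathbf N\to p,\qquad e_2,e_3:p\to q,\qquad e_4:q\to\mathbf S.$$
Attach faces $A,B$ with $\partial A=e_1+e_2+e_4-e_0$ and $\partial B=e_3-e_2$. This is a template, with paths
$$h_0:\ \mathbf N\,e_0\,A\,e_1\,p\,e_2\,B\,e_3\,q\,e_4\,\mathbf S,\qquad h_1:\ \mathbf N\,e_1\,p\,e_3\,B\,e_2\,q\,e_4\,A\,e_0\,\mathbf S.$$
Now replace $e_2$ by $e_3$ in $\partial A$. Both graphs $\mathcal H_\iota$ remain acyclic, with the same Hamiltonian paths. All half-boundaries remain bipolar. But $\delta^+e_3=\{A,B\}$ is not bipolar, so the new oriented complex is not Sturm.

**Proof of corollary 1.5.** In a Sturm complex, $M_0^0$ matches each cell other than $\mathbf S$ with a facet or a cofacet. By discrete Morse theory [Fo98, Ch00], collapsibility follows if this matching is acyclic. So we must exclude cyclic sequences of matched pairs $(a_j,b_j)$, all of one level $k$, in which $b_{j+1}\ne b_j$ is a facet of $a_j$.

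All links of $M_0^0$ at level $k$ have the same sign. After reversing all signs if necessary, they are early of sign $+$. Suppose $b_{j+1}\in\partial^+a_j$. Since $b_j$ is first in $\partial^+a_j$ and $a_{j+1}$ is last in $\delta^+b_{j+1}$, we obtain
$$a_{j+1}\prec a_j\prec b_{j+1}\prec b_j.$$
Then two arcs on the same side of the meander cross, which is impossible. Hence $b_{j+1}\in\partial^-a_j$, and $a_{j+1}<b_{j+1}<a_j$. This excludes cycles.

Now let $n\ge4$. Benedetti and Ziegler [BZ11, main theorem 1 and section 2] construct a simplicial $(n-1)$-sphere which is not collapsible after removal of any one of its $(n-1)$-simplices. Attach an $n$-cell to this sphere by a homeomorphism. The first elementary collapse of the resulting regular complex must remove the $n$-cell together with one such simplex. So the complex is not collapsible, and hence not Sturm. ∎

We do not know whether either half of condition (iii) already implies the other in all bipolar complexes.

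## 7 Appendix: A supplement to Wolfrum's lemma

Fact (S3) is silent on adjacent equilibria of equal Morse index. For completeness, we exclude them in the two cases used in section 4.

**Lemma 7.1.** *Let $v,y$ be adjacent equilibria with $i(v)=n\ge1$ and $z(y-v)\in\{n-1,n\}$. Then $i(y)\ne n$.*

**Proof.** Suppose $i(y)=n$. Replace the crossing $y$ of the meander by three crossings $y_-,y,y_+$, consecutive in both orders. This local fold can be made in two directions. By (1.2), the three Morse numbers become $n,n+1,n$ or $n,n-1,n$, and all others are unchanged. Both results are Sturm permutations, and are realized by (1.1).

Retraction of two consecutive new crossings restores the old meander. By [FR3b, proposition 4.1] and (S4), all zero numbers among the old equilibria are therefore unchanged. Only $y_\pm$ could destroy the adjacency of $v$ and $y$.

If $z(y-v)=n-1$, choose the fold with $i(y)=n+1$. Then $z(y-y_\pm)=n$, so $v,y$ remain adjacent. Now (S3) gives $y\leadsto v$ with $z(y-v)<i(v)$, contrary to (S1).

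If $z(y-v)=n$, choose the fold with $i(y)=n-1$. Then $z(y-y_\pm)=n-1$, so $v,y$ remain adjacent. Now (S3) gives $v\leadsto y$ with $z(y-v)=i(v)$, again contrary to (S1). ∎
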